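# Sign and size of the zero-field magnetization of the $s=\frac12$ transverse $XX$ chain with Dzyaloshinskii–Moriya interaction and correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlated disorder can magnetize the spin-$\frac12$ transverse $XX$ chain at zero mean field. For the ground state this had been established analytically only for Lorentzian couplings with correlation parameter $|a|\ge1$. We prove it, and determine the sign, in the unsolved Lorentzian range $0<|a|<1$ at any strength of disorder, under an explicit bound on the Dzyaloshinskii–Moriya coupling. Without that coupling the magnetization is of exact order $1/\ln^2|a|$ as $a\to0$. The same sign is obtained for every symmetric distribution at $|a|=1$, and for all $a\ne0$ at weak disorder. We also construct a chain whose ground-state magnetization is opposite in sign to the third moment of the density of states.

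&nbsp;

A spin-$\frac12$ $XX$ chain whose transverse fields are tied to its random couplings was introduced by Derzhko and Richter [1]. For $N\to\infty$ spins it is defined by

$$H=\sum_n\Omega_ns_n^z+\sum_nJ_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right)+D\sum_n\left(s_n^xs_{n+1}^y-s_n^ys_{n+1}^x\right),\tag{1}$$

$$\Omega_n=\overline\Omega+\frac a2\left(J_{n-1}+J_n-2\overline J\right).\tag{2}$$

We take the $J_n$ independent, with a common non-degenerate distribution symmetric about $\overline J$. Throughout, $\overline\Omega=0$ and $a\overline J\ne0$. The Jordan–Wigner transformation [2] expresses the magnetization through the averaged density of states,

$$\overline{m_z}(T)=-\frac12\int dE\,\overline{\rho(E)}\tanh\frac{E}{2kT}.$$

Its limit as $T\to0$ is denoted by $m_0$.

For the Lorentzian distribution $p(J)=\Gamma/[\pi((J-\overline J)^2+\Gamma^2)]$ with $|a|\ge1$, the method of John and Schreiber [3] gives $\overline{\rho(E)}$ explicitly, and $m_0\neq0$ follows [1]. The method fails for $|a|<1$, because each random coupling then enters the one-particle Hamiltonian through an indefinite matrix. A similar difficulty for potentials with correlations of mixed sign is studied in [4], where the question is the regularity of the density of states. Other distributions in (1), (2) have been treated numerically [5].

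Derzhko, Richter and Derzhko [6] calculated the first three moments of $\overline{\rho(E)}$. In the present setting their result is

$$\overline{M^{(1)}}=0,\qquad \overline{M^{(3)}}=\tfrac32\,a\overline J\,\operatorname{Var}J.\tag{3}$$

For bounded couplings this gives $\overline{m_z}=\overline{M^{(3)}}/[48(kT)^3]+O(T^{-5})$. However, (3) does not control the ground state, and for the Lorentzian distribution these moments do not exist. Here we investigate the ground-state rule

$$\operatorname{sgn}m_0=\operatorname{sgn}\left(a\overline J\right)\tag{4}$$

and prove the following statements.

**(A)** *For the Lorentzian distribution with any $\Gamma>0$, the rule (4) holds if $0<|a|<1$ and $a^2(\overline J^2+D^2)\ge D^2$. For $D=0$ this is the whole range not covered by [1].*

**(B)** *For the Lorentzian distribution with $D=0$ there is a constant $C$, depending on $\Gamma/|\overline J|$, such that*

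$$\frac1{C\ln^2|a|}\le|m_0|\le\frac{C}{\ln^2|a|},\qquad 0<|a|\le\tfrac13 .\tag{5}$$

**(C)** *For the Lorentzian distribution with any $a$ and $D$,*

$$\lim_{T\to\infty}(kT)^2\,\overline{m_z}(T)=\frac{7\zeta(3)}{4\pi^3}\,\operatorname{sgn}(a)\min(|a|,1)\,\overline J\,\Gamma .\tag{6}$$

**(D)** *For $|a|=1$, the rule (4) holds for every symmetric distribution and every $D$. Neither a density nor any moment is required.*

**(E)** *Let $J_n=\overline J+2\sigma\eta_n$, where $\eta_n$ has a fixed even density with finite third absolute moment. For any $a$ and $D$, the rule (4) holds for all sufficiently small $\sigma>0$.*

**(F)** *There is a smooth symmetric distribution of bounded positive couplings for which $m_0<0<\overline{M^{(3)}}$ at all sufficiently large $a$.*

We begin with formulas for an arbitrary nonuniform chain. Put $t=\overline J/2$, $d=D/2$ and $\xi_n=(J_n-\overline J)/2$. The one-particle Hamiltonian is the Hermitian tridiagonal matrix with

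$$h_{nn}=a(\xi_{n-1}+\xi_n),\qquad h_{n,n+1}=t+\xi_n+id .$$

Its spectrum depends on the hopping only through $\tau(\xi_n)$, where $\tau(\xi)=(t+\xi)^2+d^2$. Conjugation by $(-1)^n$ shows that $\overline{m_z}$ is odd in $a$. The substitution $(a,t,\xi)\to(-a,-t,-\xi)$ then shows that it is odd in $t$. We therefore assume $a>0$ and $t>0$. Disorder averages will also be written $\mathbb E$.

Let $\operatorname{sig}$ denote the number of positive eigenvalues minus the number of negative ones. A perturbation of rank $r$ changes it by at most $2r$. The signature of a block matrix is that of an invertible diagonal block plus that of its Schur complement [7]. Cutting a long chain into blocks shows that the averaged eigenvalue counting functions converge uniformly in $E$. Hence, for any boundary conditions,

$$m_0=-\lim_{N\to\infty}\frac1{2N}\,\mathbb E\operatorname{sig}h_N .\tag{7}$$

Eliminating the sites one by one, as in the method of Dyson and Schmidt [8], gives $\operatorname{sig}h_N=\sum_n\operatorname{sgn}(a\xi_n-z_n)$. Here $z_{n+1}$ is obtained from $z=z_n$ and $\xi=\xi_n$ by

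$$z'=-a\xi-\frac{\tau(\xi)}{z-a\xi}.\tag{8}$$

Suppose that $\xi$ has a density. Then (8) is a random homeomorphism of the compact space $\mathbb R\cup\{\infty\}$, so it has a stationary probability measure $\nu$, and $\nu(\{\infty\})=0$. For $a\ne1$, $z'$ is a non-constant rational function of $\xi$ for each $z$, so $\nu$ has no atoms. Choosing the boundary value $z_1$ with law $\nu$, we obtain

$$2m_0=\int\nu(dz)\,\mathbb E\operatorname{sgn}(z-a\xi).\tag{9}$$

The measure $\nu$ is unknown, and the integrand in (9) takes both signs. We therefore turn (9) into an expression quadratic in $\nu$. Define

$$F(x,y)=\mathbb E\operatorname{sig}\begin{pmatrix}a\xi-x&\sqrt{\tau(\xi)}\\ \sqrt{\tau(\xi)}&a\xi-y\end{pmatrix}.\tag{10}$$

By the Schur complement rule, $F(z,y)=\mathbb E[\operatorname{sgn}(a\xi-z)-\operatorname{sgn}(z'+y)]$. Stationarity gives

$$\int\nu(dz)\,F(z,y)=-2m_0-\int\nu(dz)\operatorname{sgn}(z+y).$$

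Set $y=c/w$ with any $c>0$, integrate over $\nu(dw)$, and symmetrize in $z$ and $w$. Since

$$\operatorname{sgn}(z+c/w)+\operatorname{sgn}(w+c/z)=(\operatorname{sgn}z+\operatorname{sgn}w)\operatorname{sgn}(zw+c)=\operatorname{sgn}z+\operatorname{sgn}w,$$

we arrive at the exact identity

$$4m_0=\iint\nu(dz)\nu(dw)\,Q(z,w),\qquad Q(z,w)=-F\!\left(z,\frac cw\right)-F\!\left(w,\frac cz\right)-\operatorname{sgn}z-\operatorname{sgn}w .\tag{11}$$

We now turn to Lorentzian disorder and prove **(A)** by showing that $Q\ge0$ for a suitable $c$. Let $0<a<1$, let $\gamma=\Gamma/2$ be the width of the distribution of $\xi$, and put

$$b=1-a^2,\qquad c=t^2+d^2+b\gamma^2,\qquad K=a^2t^2-bd^2 .$$

The hypothesis of (A) says that $K\ge0$. Also $K\le a^2t^2$.

With $S=x+y$, the matrix in (10) has determinant $-b\xi^2-(aS+2t)\xi+xy-t^2-d^2$. The discriminant of this polynomial is

$$\Delta(x,y)=(aS+2t)^2+4b\,(xy-t^2-d^2).$$

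If $\Delta\le0$, then $F=0$. If $\Delta>0$, the matrix is definite exactly between the two roots $\xi_-<\xi_+$, and its trace at their midpoint is $-(S+2at)/b$. The probability of this interval is $\pi^{-1}\arg[\gamma^2+\xi_+\xi_-+i\gamma(\xi_+-\xi_-)]$. Writing $u_+=\max(u,0)$, we have in both cases

$$F(x,y)=-\frac2\pi\operatorname{sgn}(S+2at)\,\arg\left(c-xy+i\gamma\sqrt{\Delta_+}\right).\tag{12}$$

Since $Q$ is symmetric and $\nu$ has no atoms, it suffices to consider $0<|z|<|w|$. Put $q=z/w$ and $S=z+c/w$. The pair $(z,c/w)$ has sum $S$ and product $cq$, while the pair $(w,c/z)$ has sum $S/q$ and product $c/q$. Let

$$A_1=w^2\Delta(z,c/w)=a^2(zw+c)^2+4bczw+4at(zw+c)w+4Kw^2,\tag{13}$$

and let $A_2$ be the same expression with $z$ and $w$ interchanged. Then

$$A_1-A_2=4w(w-z)\left[atS+K(1+q)\right],\qquad w(w-z)>0.\tag{14}$$

Introduce the angles

$$\alpha_j=\arctan\frac{\gamma\sqrt{(A_j)_+}}{c\,|w-z|},\qquad j=1,2.$$

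For the first pair, the argument in (12) equals $\alpha_1$. For the second pair it equals $\alpha_2$ if $q<0$ and $\pi-\alpha_2$ if $q>0$. In the latter case $|S/q|=|w|+c/|z|>2\sqrt c>2at$, so that $\operatorname{sgn}(S/q+2at)=\operatorname{sgn}S=\operatorname{sgn}w$. The term containing $\pi$ then cancels $\operatorname{sgn}z+\operatorname{sgn}w$ in (11). Consequently

$$Q=\frac2\pi\left[\operatorname{sgn}(S+2at)\,\alpha_1+\epsilon\,\alpha_2\right],\qquad 
\epsilon=\begin{cases}-\operatorname{sgn}S,&q>0,\\ \operatorname{sgn}(S/q+2at),&q<0.\end{cases}\tag{15}$$

Note that $S\ne0$ when $q>0$. Thus $\epsilon=1$ whenever $S\le0$. There are three cases.

- If $S>0$, then (14) and $K\ge0$ give $\alpha_1\ge\alpha_2$, so $Q\ge0$.
- If $-2at<S\le0$, both terms in (15) are non-negative.
- If $S\le-2at$, then $K(1+q)\le2a^2t^2$ and (14) give $\alpha_2\ge\alpha_1$, so again $Q\ge0$.

For $0<z<w$ we have $A_1>A_2>0$, and therefore $Q=\frac2\pi(\alpha_1-\alpha_2)>0$. The positive half-line has positive $\nu$-measure, because $z'\to+\infty$ as $\xi\to+\infty$ in (8). Hence (11) gives $m_0>0$, which proves (A).

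The positivity of $Q$ also leads to **(B)**. Let $d=0$, $a\le\frac13$ and $L=\ln(1/a)$. Choose units with $t^2+\gamma^2=1$, and let $C$ denote positive constants independent of $a$.

For the upper bound we use the following theorem of Kotowski and Virág on Dyson's singularity [9, Theorem 1.1]. For a chain with zero diagonal and independent identically distributed hoppings $s_n$ satisfying $\operatorname{Var}\ln|s_n|<\infty$, the fraction of states in $(-\varepsilon,\varepsilon)$ is $(1+o(1))\operatorname{Var}\ln|s_n|/\ln^2\varepsilon$ as $\varepsilon\to0$.

In our chain the fields with $|\Omega_n|>\sqrt a$ form a perturbation of mean rank $O(N\sqrt a)$. The remaining fields move each eigenvalue by at most $\sqrt a$. Since the chain without fields has a symmetric spectrum, (7) gives $m_0\le C/L^2$. A similar logarithm was found by Hagendorf and Texier [10] for a continuum supersymmetric Hamiltonian perturbed by independent white noise.

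For the lower bound we find two intervals of $\nu$-measure at least $1/(CL)$ on whose product $Q\ge1/C$. Put $s=t+\xi$. In our units $1/s$ has the same distribution as $s$. Hence $X=\ln s^2$ is symmetric, and $\operatorname{Prob}(|X|>x)\le Ce^{-x/2}$. Define

$$u=\ln|z|,\quad u'=\ln|z'|,\quad V(u)=\min(u^2,L^2),\quad \delta=\min\left(1,e^{|u|-L}\right)\in[a,1].$$

We claim that for all $z\ne0$

$$\mathbb E\,V(u')-V(u)\ge\mathbb EX^2-CL\sqrt\delta .\tag{16}$$

To see this, rewrite (8) as

$$z'=-\frac{s^2}{z}\,\frac{R}{1-a\xi/z},\qquad s^2R=bs^2+(az+2a^2t)s-atz-a^2t^2 .$$

For $|z|\le1/a$ the last two coefficients of this quadratic polynomial in $s$ are $O(\delta)$, so its roots are $O(\sqrt\delta)$. Outside a window $|s|\le C\sqrt\delta$ we have $|\ln|R||\le C\delta(1+s^{-2})$. Inside the window, rescaling $s$ by $\sqrt\delta$ leaves only integrable logarithmic singularities. Therefore $\mathbb E|\ln|R||\le C\sqrt\delta$. For $|z|\ge a$ we have $a/|z|\le\delta$, and direct integration gives

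$$\mathbb E\big|\ln|1-a\xi/z|\big|\le C\delta(1+|\ln\delta|)\le C\sqrt\delta .$$

Suppose first that $|u|\le L$. Both estimates apply, so $\mathbb E|u'-(X-u)|\le C\sqrt\delta$. As $V$ has Lipschitz constant $2L$, replacing $u'$ by $X-u$ costs at most $CL\sqrt\delta$. With $Y=(|X|-L+|u|)_+$ we have

$$\mathbb E\,V(X-u)\ge u^2+\mathbb EX^2-\mathbb E\left(2LY+Y^2\right)\ge u^2+\mathbb EX^2-CL\sqrt\delta ,$$

which gives (16).

Suppose next that $|u|>L$, so that $\delta=1$. We use

$$|z'|\ge\frac{s^2|R|}{a(1+|\xi|)}\quad\text{for }|z|<a,\qquad |z'|\le a\left(|\xi|+\frac{s^2}{|1-a\xi/z|}\right)\quad\text{for }|z|>\frac1a .$$

In either case $\mathbb E(L-|u'|)_+\le C$. Thus $\mathbb E\,V(u')\ge L^2-CL$, and (16) holds again.

The left-hand side of (16) has zero mean under $\nu$. Hence

$$\int\sqrt\delta\;d\nu\ge\frac1{CL}.\tag{17}$$

Next we follow three transitions of (8).

1. If $|z|<1$ and $4\le\xi\sqrt\delta\le5$, then $|z|\le a/\delta$ and $a|z'|\ge\xi^2/(\delta^{-1}+\xi)-a^2\xi\ge\frac83-5a^{3/2}>1$.
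2. If $|z|\ge1$ and $|s|\le t\sqrt\delta/4$, then $a|\xi|\le|z|/2$ and $|z'-at|\le a|s|+2s^2/|z|\le at/2$.
3. If $|z-at|\le at/2$ and $\xi\ge8$, then $az'=s^2/(\xi-z/a)-a^2\xi$ lies between $\frac89\xi$ and $2\xi$.

The conditions on $\xi$ in the first two transitions have probability at least $\sqrt\delta/C$. The first transition ends at a point with $|z'|\ge1$ and $\delta=1$. By stationarity and (17), the interval $[at/2,3at/2]$ therefore has measure at least $1/(CL)$. The third transition, with $\xi\in[8,9]$ or $\xi\in[27,28]$, gives the same bound for

$$I_1=[7/a,\,18/a],\qquad I_2=[24/a,\,56/a].$$

On $I_1\times I_2$, (13) and (14) show that $a^2A_1$, $a^2A_2$, $a^2(A_1-A_2)$, $a(w-z)$ and $c$ all lie between $1/C$ and $C$. Thus $Q\ge1/C$ there. Since $Q\ge0$ almost everywhere, (11) yields $m_0\ge1/(CL^2)$. This proves (B).

To prove **(C)** we work on the infinite chain, where $h$ is almost surely essentially self-adjoint by Carleman's criterion. The partial fraction expansion of $\tanh$ gives

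$$\overline{m_z}=-2kT\sum_{j\ge0}g\big((2j+1)\pi kT\big),\qquad g(\omega)=\operatorname{Re}\mathbb E\left[(h-i\omega)^{-1}\right]_{00}.\tag{18}$$

Write $h=h_\xi+h_0$, where $h_0$ is the uniform chain with hopping $t+id$, and let $G(E)=(h_\xi-E)^{-1}$. Since $h_\xi$ and $-h_\xi$ have the same distribution, $g$ is odd in $h_0$. Expanding in the bounded operator $h_0$ and using translation invariance, we find

$$g(\omega)=-2t\operatorname{Re}\mathbb E\,G_{01}'(i\omega)+O(\omega^{-4}).$$

Let $\operatorname{Im}\lambda>0$. Eliminating all sites except $0$ and $1$ gives $G_{01}(\omega\lambda)=\omega^{-1}\varphi(\xi_0/\omega)$, where $\varphi(x)$ is the off-diagonal element of

$$\begin{pmatrix}ax-\lambda_-&x\\x&ax-\lambda_+\end{pmatrix}^{-1}.$$

Here $\lambda_\pm$ are independent of $\xi_0$, satisfy $\operatorname{Im}\lambda_\pm\ge\operatorname{Im}\lambda$, and tend almost surely to $\lambda$ as $\omega\to\infty$. The inverse matrix has norm at most $1/\operatorname{Im}\lambda$, and $\varphi(0)=0$. So the even part $\varphi_{\rm e}$ is $O(\min(x^2,1))$, locally uniformly in $\lambda$. Dominated convergence therefore applies to

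$$\omega^2\,\mathbb E\,G_{01}(\omega\lambda)=\frac\gamma\pi\,\mathbb E\int\frac{\varphi_{\rm e}(x)\,dx}{x^2+\gamma^2/\omega^2}.$$

The limit is the same as for an isolated bond, for which $\lambda_\pm=\lambda$. It equals

$$\lim_{\omega\to\infty}\frac{\omega^2}2\left[\frac1{\omega\lambda+i|a-1|\gamma}-\frac1{\omega\lambda+i(a+1)\gamma}\right]=\frac{i\gamma\min(a,1)}{\lambda^2}.$$

By Vitali's theorem we may differentiate at $\lambda=i$, which gives $\omega^3g(\omega)\to-4t\gamma\min(a,1)$. Substituting into (18) and using $\sum_j(2j+1)^{-3}=\frac78\zeta(3)$ proves (6).

In particular, the Lorentzian density of states is asymmetric for all $D$ and all $a\overline J\ne0$. The function $\overline{m_z}(T)$ is real analytic for $T>0$ and continuous at $T=0$. Under the hypothesis of (A) it can therefore vanish at only finitely many temperatures.

We pass to general distributions and prove **(D)**. For $a=1$ we have $h[\xi]=h_0+B\Xi B^\dagger$. Here $\Xi$ is the diagonal matrix of the nonzero $\xi_n$, and $B$ has the corresponding columns $e_n+e_{n+1}$.

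Write $t+id=\kappa e^{i\theta}$ and let $P$ be the shift $e_n\mapsto e_{n+1}$. A gauge transformation turns $h_0$ into $\kappa(P+P^\dagger)$ and the columns of $B$ into $e_n+e^{i\theta}e_{n+1}$. Close this chain into a ring with $N\equiv2\pmod4$. Then $h_0$ is invertible and $\operatorname{sig}h_0=0$. Moreover,

$$B^\dagger h_0^{-1}B=\mu+W,\qquad\mu=t/\kappa^2>0,$$

where $W$ is the restriction of $[2+i\sin\theta\,(P-P^\dagger)]h_0^{-1}$ to the indices with $\xi_n\neq0$. The two Schur complements of

$$\begin{pmatrix}h_0&B\\B^\dagger&-\Xi^{-1}\end{pmatrix}$$

give $\operatorname{sig}h[\xi]=\operatorname{sig}\Xi-\operatorname{sig}(\Xi^{-1}+W+\mu)$.

Complex conjugation followed by conjugation with $(-1)^n$ fixes $\Xi$ and changes $W$ into $-W$. Hence, for every real sequence $\xi$,

$$\Sigma:=\operatorname{sig}h[\xi]+\operatorname{sig}h[-\xi]=\operatorname{sig}(\Xi^{-1}+W-\mu)-\operatorname{sig}(\Xi^{-1}+W+\mu)\le0 .\tag{19}$$

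An open segment differs from such a ring by boundedly many sites and a perturbation of bounded rank. So $\Sigma\le C_0$ on every segment, with an absolute constant $C_0$.

To obtain strict inequality, choose $x>0$ in the support of $\xi$. The uniform chains with $\xi_n\equiv\pm x$ have signatures per site

$$\pm\frac2\pi\arcsin\min\left(1,\frac{x}{\sqrt{\tau(\pm x)}}\right).$$

Their sum is negative, because $\tau(x)>\max(x^2,\tau(-x))$. Neither uniform chain has an atom of its density of states at $E=0$. Changing all $\xi_n$ by at most $\varepsilon$ changes $h$ by at most $4\varepsilon$ in norm. We can thus fix $\varepsilon$ and a length $\ell$ such that $\Sigma\le-C_0-17$ on every segment of length $\ell$ in which all the $\xi_n$ lie within $\varepsilon$ of $x$.

Divide a long chain into blocks of length $\ell$, and let $M$ be the number of blocks of this kind. Then $\mathbb EM/N$ has a positive limit. Detaching one such block changes $\Sigma$ by at most $16$. After all of them are detached, at most $M+1$ other segments remain. Therefore $\Sigma\le C_0-M$. By (7) and the symmetry of the distribution, $\mathbb E\Sigma/N\to-4m_0$. Hence $m_0>0$, which proves (D).

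For **(E)** we adapt the Fokker–Planck treatment of the band-centre anomaly [11]. Normalize $\mathbb E\eta^2=1$ and $t^2+d^2=1$. Put $\phi=\arctan z$, $\phi'=\arctan z'$ and

$$\Theta=\phi'-\phi+\frac\pi2\operatorname{sgn}(z-a\xi).$$

The function $\Theta$ is bounded and vanishes at $\xi=0$. For small $\xi$ it extends to a smooth $\pi$-periodic function of $\phi$. If $U(\phi)-\phi$ is smooth and $\frac\pi2$-periodic, then (9) and stationarity give

$$\pi m_0=\int d\nu\;\mathbb E\left[U(\phi+\Theta)-U(\phi)\right].$$

Expanding

$$\tan(\phi+\Theta)=-\frac1{z'}=\frac{z-a\xi}{1+(2t+az)\xi+(1-a^2)\xi^2}$$

to second order in $\xi=\sigma\eta$, we obtain $\pi m_0=\sigma^2\int\mathcal LU\,d\nu+O(\sigma^3)$, where

$$\mathcal L=\tfrac12\left[(a+t\sin2\phi)\,\partial_\phi\right]^2+\left[at+\tfrac12(a^2+2t^2-1)\sin2\phi\right]\partial_\phi .$$

Modulo $\pi$ we have $\phi'=\phi+\frac\pi2+O(|\xi|)$. By stationarity, averaging $\mathcal LU$ over the shift by $\frac\pi2$ changes its integral by $O(\sigma)$. The averaged function is

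$$\tfrac12v\,(vU')'+at\,U',\qquad v=\left(a^2+t^2\sin^22\phi\right)^{1/2}.$$

It equals a constant $\varkappa$ if we choose

$$U'(\phi)=\frac{2\varkappa}{v(\phi)}\int_{-\infty}^{\phi}\frac{d\psi}{v(\psi)}\exp\left(-\int_\psi^\phi\frac{2at}{v^2}\right).$$

This expression is $\frac\pi2$-periodic, and requiring its mean to be $1$ fixes $\varkappa>0$. Thus $\pi m_0=\varkappa\sigma^2+O(\sigma^3)$, which proves (E).

In all these cases $m_0$ has the sign of $a\overline J$, as (3) suggests. Statement **(F)** shows that this is not a general law. Let $\xi$ have a smooth, even, compactly supported density $f$, and write $\mathcal Hf(x)=\mathrm{PV}\!\int f(y)\,dy/(x-y)$. We first prove that

$$\lim_{a\to\infty}a^2m_0=4t\int x\,f(x)^2\,\mathcal Hf(x)\,dx .\tag{20}$$

Measure $z$ in units of $a$ and put $\varepsilon=a^{-2}$. Then (8) becomes $z'=-\xi-\varepsilon\tau(\xi)/(z-\xi)$. Since $|z-\xi|<\sqrt\varepsilon$ has probability $O(\sqrt\varepsilon)$, the measure $\nu$ converges weakly to $f(z)\,dz$.

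The function $\Phi(z)=\mathbb E\operatorname{sgn}(z-\xi)$ is odd, and $\Phi'=2f$. By (9) and stationarity,

$$2m_0=-\int\nu(dz)\int d\xi\;\Psi\!\left(\xi,\frac{\varepsilon}{z-\xi}\right),\qquad\Psi(\xi,y)=f(\xi)\left[\Phi(\xi+\tau(\xi)y)-\Phi(\xi)\right].$$

Split $\Psi=2f^2\tau\,y/(1+y^2)+\Psi_1$, so that $\Psi_1=O(\min(y^2,1))$, and divide the inner integral by $\varepsilon$. The first part is a conjugate Poisson integral, which tends to $2\mathcal H(f^2\tau)(z)$ uniformly in $z$. The second part equals $\int\Psi_1(z-\varepsilon/y,y)\,dy/y^2$. By dominated convergence it tends uniformly to

$$\mathrm{PV}\!\int\Psi(z,y)\,\frac{dy}{y^2}=-2f(z)\tau(z)\,\mathcal Hf(z),$$

where we integrated by parts. Since $\mathcal H$ is antisymmetric, $m_0/\varepsilon\to2\int f^2\tau\,\mathcal Hf$. Only the odd part $2t\xi$ of $\tau$ contributes, and (20) follows.

To make (20) negative, take a smooth even density $\chi$ supported in $(-\frac12,\frac12)$ and set

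$$r(x)=\tfrac23\chi(x)+\tfrac13\chi(x-1),\qquad f(x)=\tfrac12\left[r(x-x_0)+r(-x-x_0)\right].$$

The number $I=\int\chi(x)^2\,\mathcal H\chi(x+1)\,dx$ is positive. Because $\mathcal H\chi$ is odd, $\int r^2\,\mathcal Hr=-\frac4{27}I+\frac2{27}I=-\frac2{27}I$. Thus, as $x_0\to\infty$,

$$\int xf^2\,\mathcal Hf\,dx=\frac{x_0}4\int r^2\,\mathcal Hr\,dx+O(1)=-\frac{x_0I}{54}+O(1).$$

Fix $x_0$ so large that this is negative, and take $t>x_0+2$, so that all $J_n$ are positive. For large $a$, (20) gives $m_0<0$, whereas (3) gives $\overline{M^{(3)}}>0$. This proves (F).

Such a chain has a compensation temperature at which its magnetization reverses. Furthermore, $m_0>0$ at $a=1$ by (D). The value $m_0$ is continuous in $a$, since $h$ is norm continuous in $a$ and the density of states of a chain with nonvanishing hoppings has no atoms. Hence $m_0=0$ at some $a>1$, although $\overline{M^{(3)}}\ne0$ there.

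In summary, the identity (11) determines the sign of the ground-state magnetization of the Lorentzian chain without knowledge of its density of states. For $D=0$ it also shows that weak correlation produces a magnetization of order $1/\ln^2|a|$, far larger than any positive power of $|a|$. The same sign holds for all symmetric distributions at $|a|=1$, and for all $a\neq0$ at weak disorder. In general, a nonzero third moment guarantees neither the sign of $m_0$ nor that $m_0\ne0$. We have not determined the sign of $m_0$ for the Lorentzian chain with $a^2(\overline J^2+D^2)<D^2$, nor excluded sign changes at intermediate temperatures for $|a|<1$.
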